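\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{qn}[thm]{Question}
\newtheorem*{boundagain}{Theorem \ref{thm:bound}}

\newcommand{\mA}{\mathcal{A}}
\newcommand{\mB}{\mathcal{B}}
\newcommand{\mF}{\mathcal{F}}
\newcommand{\mP}{\mathcal{P}}
\newcommand{\mS}{\mathcal{S}}

\title{Disjoint pairs in cross-avoiding set systems: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gir\~ao and Snyder proved that if $\mA,\mB\subset\mP[n]$ and no member of $\mA$
meets a member of $\mB$ in exactly $t$ points, then $\mA\times\mB$ contains at most
$\sum_{k=0}^{t-1}\binom nk2^{n-k}$ disjoint pairs. We prove this in a few lines from
a union bound that is valid for any two set systems. The same inequality gives a
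short derivation of the extremal examples, and a small change to it gives a stronger
bound in the style of the Sauer--Shelah lemma.
\end{abstract}

\section{Introduction}\label{sec:intro}

Given set systems $\mA$ and $\mB$ on $[n]=\{1,\dots,n\}$, write
\[
  d(\mA,\mB)=|\{(A,B)\in\mA\times\mB : A\cap B=\varnothing\}|,
\]
and write $d(\mF)$ for the number of unordered pairs of distinct disjoint members of
a single system $\mF$. A \emph{cross-intersection} of $(\mA,\mB)$ is a set $A\cap B$
with $A\in\mA$ and $B\in\mB$. The pair is $t$-\emph{cross-avoiding} if it has no
cross-intersection of size $t$, and $L$-\emph{cross-intersecting} if the size of
every cross-intersection lies in $L$. This note concerns the largest value of
$d(\mA,\mB)$ for a $t$-cross-avoiding pair.

\subsection{Background}

Restrictions of this kind have mostly been studied for their effect on the sizes of
the systems. Frankl and F\"uredi~\cite{FF} found, for large $n$, the largest system
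with one forbidden intersection size, while Sgall~\cite{Sgall} and Keevash and
Sudakov~\cite{KS} bounded $|\mA||\mB|$ for $L$-cross-intersecting pairs. For the
number of disjoint pairs in systems of given size, see Alon and Frankl~\cite{AF} and
Hunter, Milojevi\'c, Sudakov and Tomon~\cite{HMST}.

In their work on the correlation polytope, Kaibel and Weltge~\cite{KW} showed by
induction on $n$ that a $1$-cross-avoiding pair has at most $2^n$ disjoint pairs.
Fawzi and Parrilo~\cite[Section 2.2]{FP} later recast that argument in terms of block
matrices. Gir\~ao and Snyder~\cite{GS} settled the problem for every $t$ and found
all the extremal pairs. Theirs is the only earlier proof for general $t$ that we know
of. It sorts the sets containing $n$ into three classes in each system, one of them
defined by the existence of a partner meeting the set in $t+1$ points. Three smaller
pairs are assembled from these classes, and two claims and a counting lemma show that
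induction applies. The extremal pairs are found by following the classes through a
second induction, with separate calculations for $n=t+1$, for $t=2$ and for $t=1$.

\subsection{Our Results}

We give simpler proofs of the bound of Gir\~ao and Snyder and of their description of
the case of equality. For integers $n,t\ge0$ put
\[
  f(n,t)=\sum_{k=0}^{t-1}\binom nk2^{n-k}.
\]

\begin{thm}[Gir\~ao and Snyder]\label{thm:bound}
Let $n,t\ge0$. Every $t$-cross-avoiding pair $\mA,\mB\subset\mP[n]$ satisfies
$d(\mA,\mB)\le f(n,t)$.
\end{thm}

\begin{thm}[Gir\~ao and Snyder]\label{thm:equality}
Let $1\le t\le n$. The pairs attaining the bound in Theorem~\ref{thm:bound} are
exactly the following:
\begin{itemize}
\item for $t=1$, the pairs $(\mP(S),\mP([n]\setminus S))$ with $S\subset[n]$;
\item for $t\ge2$, the pairs $([n]^{(\le t-1)},\mP[n])$ and $(\mP[n],[n]^{(\le t-1)})$.
\end{itemize}
\end{thm}

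Like~\cite{KW} and~\cite{GS}, we delete one point at a time, and we use the same
recurrence for $f$ as~\cite{GS}. Two of our three smaller pairs appear, for $t=1$ and
in matrix form, in~\cite{FP}. What is new is inequality~\eqref{eq:main} below. It
does not involve $t$ and holds for arbitrary set systems, so the classes, claims and
counting lemma of~\cite{GS} are no longer needed. Since it is a union bound, its case
of equality is easy to read off, and Theorem~\ref{thm:equality} reduces to looking at
singletons and applying the pigeonhole principle.

The two consequences recorded in~\cite{GS} follow at once.

\begin{cor}\label{cor}
\emph{(i)} If $t\ge1$ and $\mF\subset\mP[n]$ satisfies $|F\cap F'|\ne t$ for all
$F,F'\in\mF$, then $d(\mF)\le\frac12(f(n,t)-1)$.

\emph{(ii)} If $|L|=s$ and $\mA,\mB\subset\mP[n]$ are $L$-cross-intersecting, then
$d(\mA,\mB)\le f(n,s)$. For $s\le n+1$, some pair attains this bound if and only if
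$L=\{0,\dots,s-1\}$.
\end{cor}

For (i) we may add $\varnothing$ to $\mF$, and then $2d(\mF)+1=d(\mF,\mF)\le f(n,t)$.
For (ii), let $t$ be the least nonnegative integer outside $L$. Then $t\le s$, so
$d(\mA,\mB)\le f(n,t)\le f(n,s)$. For $s\le n+1$ the last inequality is strict unless
$t=s$, in which case $([n]^{(\le s-1)},\mP[n])$ attains the bound.

The hypothesis in (i) includes the case $F=F'$, and Theorem~1.1 of~\cite{GS} must be
read in the same way. Indeed, no two distinct members of $[3]^{(\le1)}$ meet in
exactly one point, yet this system has $6>\frac12(f(3,1)-1)$ disjoint pairs.

\subsection{Organization and Notation}

Theorem~\ref{thm:bound} is proved in Section~\ref{sec:proof}, and
Theorem~\ref{thm:equality} in Section~\ref{subsec:extremal}.
Section~\ref{sec:final} contains a strengthening of Theorem~\ref{thm:bound}. None of
the proofs relies on an outside result.

We write $\mP(X)$ for the system of all subsets of $X$, with $\mP[n]=\mP([n])$, and
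$X^{(\le r)}$ for the system of subsets with at most $r$ elements. A $t$-\emph{set} is
a set of size $t$. Once a point $x\in[n]$ has been fixed, each $\mF\subset\mP[n]$
gives two systems on the remaining $n-1$ points:
\[
  \mF_0=\{F\in\mF : x\notin F\},\qquad
  \mF_1=\{F\setminus\{x\} : x\in F\in\mF\}.
\]

\section{Disjoint pairs in $t$-cross-avoiding set systems}\label{sec:proof}

Here is the bound once more.

\begin{boundagain}
Let $n,t\ge0$. Every $t$-cross-avoiding pair $\mA,\mB\subset\mP[n]$ satisfies
$d(\mA,\mB)\le f(n,t)$.
\end{boundagain}

By Pascal's rule, $f(n,t)=2f(n-1,t)+f(n-1,t-1)$ whenever $n,t\ge1$.

\begin{proof}
We use induction on $n$. If $t=0$ there are no disjoint pairs, and if $n=0<t$ there
is at most $1=f(0,t)$. So let $n,t\ge1$ and fix any $x\in[n]$. A pair
$(A,B)\in\mA_0\times\mB_0$ has $A\notin\mA_1$, or has $B\notin\mB_1$, or lies in
$\mA_1\times\mB_1$. Hence
\begin{equation}\label{eq:union}
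  d(\mA_0,\mB_0)\le
  d(\mA_0\setminus\mA_1,\mB_0)+d(\mA_0,\mB_0\setminus\mB_1)+d(\mA_1,\mB_1).
\end{equation}
Add $d(\mA_1,\mB_0)+d(\mA_0,\mB_1)$ to both sides. The left side becomes
$d(\mA,\mB)$, because two disjoint sets cannot both contain $x$, and we obtain
\begin{equation}\label{eq:main}
  d(\mA,\mB)\le
  d(\mA_0\cup\mA_1,\mB_0)+d(\mA_0,\mB_0\cup\mB_1)+d(\mA_1,\mB_1).
\end{equation}
The first two pairs on the right are $t$-cross-avoiding, since restoring $x$ to just
one of two sets does not change their intersection. The third is
$(t-1)$-cross-avoiding, since restoring $x$ to both adds one point to it. By
induction, $d(\mA,\mB)\le 2f(n-1,t)+f(n-1,t-1)=f(n,t)$.
\end{proof}

\subsection{Characterization of extremal examples}\label{subsec:extremal}

Call a $t$-cross-avoiding pair on $n$ points $t$-\emph{extremal} if it has exactly
$f(n,t)$ disjoint pairs. If $(\mA,\mB)$ is $t$-extremal and $n,t\ge1$, then every
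step above is tight, whichever point $x$ is chosen. That is, \eqref{eq:union} is an
equality, the first two pairs on the right of~\eqref{eq:main} are $t$-extremal, and
$(\mA_1,\mB_1)$ is $(t-1)$-extremal. We also use an immediate consequence of being
$t$-cross-avoiding:
\begin{equation}\label{eq:star}
  \text{a $t$-set belonging to one system is contained in no member of the other.}
  \tag{$*$}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:equality}]
The listed pairs are plainly $t$-extremal. Conversely, let $(\mA,\mB)$ be
$t$-extremal.

\medskip\noindent\textbf{The case $t=1$.}
Passing $n$ times to the pair $(\mA_0\cup\mA_1,\mB_0)$, we reach a $1$-extremal pair
on the empty ground set, which must be $(\{\varnothing\},\{\varnothing\})$. The second
system only loses members along the way, so $\varnothing\in\mB$. By symmetry,
$\varnothing\in\mA$. It follows that every singleton $\{x\}$ lies in $\mA$ or in
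$\mB$, as otherwise $(\varnothing,\varnothing)$ would be counted twice on the right
of~\eqref{eq:union}, making that inequality strict. Let $S=\{x:\{x\}\in\mA\}$.
By~\eqref{eq:star}, $\mA\subset\mP(S)$ and $\mB\subset\mP([n]\setminus S)$. Since
$d(\mA,\mB)=2^n$, both inclusions are equalities.

\medskip\noindent\textbf{The case $t\ge2$.}
Let $C$ be a $(t-1)$-set. Passing to $(\mA_1,\mB_1)$ at each point of $C$ in turn, we
see that
\[
  \bigl(\{A\setminus C : C\subset A\in\mA\},\ \{B\setminus C : C\subset B\in\mB\}\bigr)
\]
is $1$-extremal on $[n]\setminus C$. By the first case it equals $(\mP(S),\mP(S'))$,
where $S'$ is the complement of $S$ in $[n]\setminus C$. As $C$ was arbitrary, we
conclude that
\begin{itemize}
\item[(a)] every $t$-set belongs to exactly one of $\mA$ and $\mB$;
\item[(b)] if two $t$-sets with $t-1$ common points belong to the same system, then
so does their union.
\end{itemize}
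A $(t+1)$-set $U$ has at least three $t$-subsets, so by (a) two of them belong to the
same system. By (b) so does $U$, and then by (a) and~\eqref{eq:star} so do all
$t$-subsets of $U$. Thus exchanging one point of a $t$-set never changes the system
to which it belongs. Hence all $t$-sets belong to the same system, say $\mB$, and
\eqref{eq:star} gives $\mA\subset[n]^{(\le t-1)}$.

So $\mA\times\mB$ lies inside $[n]^{(\le t-1)}\times\mP[n]$. Having $f(n,t)$ disjoint
pairs, it contains every disjoint pair of this product, in particular all those of
the form $(A,\varnothing)$ or $(\varnothing,B)$. Therefore $\mA=[n]^{(\le t-1)}$ and
$\mB=\mP[n]$.
\end{proof}

\section{Final Remarks and Open Problems}\label{sec:final}

The argument also shows which cross-intersections are forced by having many disjoint
pairs. Let $\mS(\mA,\mB)$ consist of the sets $C\subset[n]$ all of whose subsets are
cross-intersections of $(\mA,\mB)$. The next statement is modelled on Pajor's
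form~\cite{Pajor} of the Sauer--Shelah lemma~\cite{Sauer,Shelah}.

\begin{thm}\label{thm:shatter}
For any $\mA,\mB\subset\mP[n]$,
\[
  d(\mA,\mB)\le\sum_{C\in\mS(\mA,\mB)}2^{n-|C|}.
\]
\end{thm}

\begin{proof}
The case $n=0$ is clear, so let $n\ge1$, fix $x\in[n]$ and write $\mS=\mS(\mA,\mB)$.
The reasoning behind~\eqref{eq:union} allows us to replace the last pair
in~\eqref{eq:union}, and hence in~\eqref{eq:main}, by
$(\mA_0\cap\mA_1,\mB_0\cap\mB_1)$, a pair also used in~\cite{GS}. If $D$ is a
cross-intersection of this pair, then both $D$ and $D\cup\{x\}$ are
cross-intersections of $(\mA,\mB)$. Thus
$\mS(\mA_0\cap\mA_1,\mB_0\cap\mB_1)\subset\mS_1$. The cross-intersections of the
other two pairs in~\eqref{eq:main} are cross-intersections of $(\mA,\mB)$, so
$\mS(\mA_0\cup\mA_1,\mB_0)$ and $\mS(\mA_0,\mB_0\cup\mB_1)$ lie in $\mS_0$. Induction
now gives
\[
  d(\mA,\mB)\le 2\sum_{C\in\mS_0}2^{n-1-|C|}+\sum_{C\in\mS_1}2^{n-1-|C|}
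  =\sum_{C\in\mS}2^{n-|C|}.\qedhere
\]
\end{proof}

In particular, if $d(\mA,\mB)>f(n,t)$, then there is a $t$-set all $2^t$ of whose
subsets are cross-intersections. Theorem~\ref{thm:shatter} is tight whenever $\mA$ is
closed under taking subsets and $\mB=\mP[n]$, so it has many more extremal pairs than
Theorem~\ref{thm:bound}.

\begin{qn}
Which pairs $(\mA,\mB)$ give equality in Theorem~\ref{thm:shatter}?
\end{qn}

Gir\~ao and Snyder also conjecture the exact maximum of $d(\mF)$ for a single system
when $n$ is large, and they study the analogous problem for uniform systems. We have
not addressed these questions here.

\begin{thebibliography}{99}

\bibitem{AF} N.~Alon and P.~Frankl, \emph{The maximum number of disjoint pairs in a
family of subsets}, Graphs Combin. \textbf{1} (1985), 13--21.

\bibitem{FP} H.~Fawzi and P.~A.~Parrilo, \emph{Exponential lower bounds on fixed-size
psd rank and semidefinite extension complexity}, arXiv:1311.2571.

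\bibitem{FF} P.~Frankl and Z.~F\"uredi, \emph{On hypergraphs without two edges
intersecting in a given number of vertices}, J. Combin. Theory Ser. A \textbf{36}
(1984), 230--236.

\bibitem{GS} A.~Gir\~ao and R.~Snyder, \emph{Disjoint pairs in set systems with
restricted intersection}, arXiv:1706.06994.

\bibitem{HMST} Z.~Hunter, A.~Milojevi\'c, B.~Sudakov and I.~Tomon, \emph{Disjoint
pairs in set systems and combinatorics of low rank matrices}, arXiv:2411.13510.

\bibitem{KW} V.~Kaibel and S.~Weltge, \emph{A short proof that the extension
complexity of the correlation polytope grows exponentially}, Discrete Comput. Geom.
\textbf{53} (2015), 397--401; arXiv:1307.3543.

\bibitem{KS} P.~Keevash and B.~Sudakov, \emph{On a restricted cross-intersection
problem}, J. Combin. Theory Ser. A \textbf{113} (2006), 1536--1542.

\bibitem{Pajor} A.~Pajor, \emph{Sous-espaces $\ell_1^n$ des espaces de Banach},
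Hermann, Paris, 1985.

\bibitem{Sauer} N.~Sauer, \emph{On the density of families of sets}, J. Combin.
Theory Ser. A \textbf{13} (1972), 145--147.

\bibitem{Sgall} J.~Sgall, \emph{Bounds on pairs of families with restricted
intersections}, Combinatorica \textbf{19} (1999), 555--566.

\bibitem{Shelah} S.~Shelah, \emph{A combinatorial problem; stability and order for
models and theories in infinitary languages}, Pacific J. Math. \textbf{41} (1972),
247--261.

\end{thebibliography}

\end{document}
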